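\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Metric spaces homogeneous under local isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A metric space is \emph{locally homogeneous} if each point can be sent to each other point by an isometry between open subsets. We prove that a locally compact space of this kind is locally homeomorphic to the product of a Euclidean space and a compact homogeneous space. If it is locally contractible, or locally connected and finite-dimensional, then it is a real-analytic manifold and its local isometries preserve a Riemannian metric. We deduce that locally compact, locally homogeneous length spaces are locally inverse limits of sub-Finsler manifolds, and are sub-Finsler manifolds when their dimension is finite. This solves a problem posed by Lebedeva and Nepechiy.
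\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a metric space. By a \emph{local isometry} of $X$ we mean a distance-preserving bijection between two open subsets. The space is \emph{locally homogeneous} if for all $p,q\in X$ some local isometry sends $p$ to $q$; nothing is required of the size of its domain. Our first result solves Hilbert's fifth problem for such spaces.

\begin{theorem}\label{main}
Let $X$ be a locally compact, locally homogeneous metric space. Assume that $X$ is locally contractible, or that it is locally connected and of finite topological dimension. Then $X$ has a structure of real-analytic Riemannian manifold, compatible with its topology, for which every local isometry of $(X,d)$ is analytic and preserves the Riemannian metric.
\end{theorem}

For length spaces we can also identify the distance, and no topological assumption is needed beyond local compactness. The terminology is recalled in section \ref{defs}.

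\begin{theorem}\label{length}
Let $X$ be a locally compact, locally homogeneous length space.
\begin{itemize}
\item[(i)] If $X$ is finite-dimensional or locally contractible, it is a locally homogeneous sub-Finsler manifold, and $d$ is its Carnot--Carath\'eodory distance.
\item[(ii)] In general, each point has an open neighborhood $U$ which is the inverse limit of a sequence of locally homogeneous sub-Finsler manifolds $(Y_j,d_j)$. The bonding maps and the projections $\pi_j:U\to Y_j$ are proper submetries, and
\[d(x,y)-\epsilon_j\leq d_j(\pi_j(x),\pi_j(y))\leq d(x,y),\qquad \epsilon_j\to0.\]
For all $x,y\in U$ there is $r>0$, independent of $j$, such that some isometry between the balls of radius $r$ about $\pi_j(x)$ and $\pi_j(y)$ matches their centers.
\end{itemize}
\end{theorem}

When the \emph{global} isometry group of $X$ is transitive these results are classical. Theorem \ref{main} is then due to Montgomery and Zippin \cite{MZ} in finite dimension; the locally contractible case goes back to Szenthe, and we refer to \cite{HK} for a complete proof and for its history. The global form of Theorem \ref{length} is due to Berestovskii \cite{B1}, \cite{B2} (see also \cite{B3}). The local problem does not reduce to the global one, because even a smooth locally homogeneous Riemannian manifold may fail to be locally isometric to a homogeneous one \cite{Ko}.

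The earlier local results assume additional structure. Lebedeva and Nepechiy \cite{LN} proved that locally homogeneous $C^0$-Riemannian manifolds are smooth. Honda and Nepechiy \cite{HN} did the same for ${\rm RCD}(K,N)$ spaces which are locally homogeneous as metric measure spaces. In foliation theory, \'Alvarez L\'opez and Candel \cite{AC} obtained a Riemannian structure from an equicontinuous pseudogroup, under the hypothesis that its closure has a unique continuation property. In the introduction of \cite{LN}, the authors ask for a full description of locally compact, locally homogeneous length spaces, along the lines of Berestovskii's work and with no regularity imposed on the metric or on the topology. Theorem \ref{length} provides it. To our knowledge it was not known that the spaces in part (i) are even topological manifolds.

\subsection*{Informal outline of the proof}

We follow the scheme by which Della Sala \cite{DS} proved that biholomorphically homogeneous plane curves are real-analytic. Baire's theorem puts enough of the maps on a common domain. A composition of two of them agrees with a third one up to an isotropy. Once the isotropies are under control the maps form a local group, and its infinitesimal generators give the analytic structure. A local group of isometries is also the main tool in \cite{LN}, where $X$ is a manifold from the start.

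In \cite{DS} there are at most two isotropies. Here the isometries of a ball which fix the center form a compact group about which nothing is known. As the radius decreases, old isometries may become trivial and new ones may appear, possibly at a dense set of radii. Every composition costs a little of the radius, so there is no evident local group to which the solution of Hilbert's fifth problem could be applied.

We therefore divide out the small subgroups \emph{before} a group is available. We link two points when one is sent to the other by a local isometry all of whose powers are close to the identity. A spectral estimate shows that chains of such links, however long, remain in small sets, which we call cells. On the space of cells the isotropy groups act as Lie groups. The descending chain condition then gives an interval of radii on which they do not change, and this leaves room to compose. We obtain a local Lie group acting transitively on the space of cells. Under the hypotheses of Theorem \ref{main}, sufficiently small cells turn out to be points.

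\subsection*{Plan of the proof}

Write $B_r(x)$ for the open ball, and $N_r(Z)=\{x: d(x,Z)<r\}$. Let $\delta>0$ and $1/2\leq r\leq 1$. A \emph{$(\delta,r)$-move} with \emph{core} $Z$ is an isometry $g$ of $N_r(Z)$ onto itself, where $Z$ is a compact set of diameter at most $\delta$, such that $g(Z)=Z$ and
\[d(g^k(x),x)\leq\delta\quad\text{for all } x\in N_r(Z),\ k\in\mathbb Z.\]
A \emph{$(\delta,r)$-chain} is a sequence $x_0,\ldots,x_m$ such that $x_{i+1}=g_i(x_i)$, where $g_i$ is a $(\delta,r)$-move whose core contains $x_i$. It remains a chain if we reverse it, increase $\delta$ or decrease $r$. The central estimate of the paper is the following.

\begin{lemma}\label{trap}
Let $X$ be locally compact and locally homogeneous, and suppose that $B_1(o)$ is relatively compact. For every $0<\epsilon\leq 1/10$ there is $0<\delta(\epsilon)<\epsilon$ such that every $(\delta(\epsilon),1/2)$-chain starting at $o$ is contained in $B_\epsilon(o)$.
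\end{lemma}

This is an analogue of the subgroup trapping step in the theorem of Gleason and Yamabe, and its proof borrows Gleason's convolution trick; see \cite{Ta} for both. Our argument uses only an invariant measure on $X$. The proof of Theorem \ref{main} then consists of four claims.
\begin{itemize}
\item[\bf Claim 1] Near any point, the balls of some fixed radius are all isometric.
\item[\bf Claim 2] The closures of the chain classes form an invariant partition, and compact groups of isometries act on the quotient through Lie groups.
\item[\bf Claim 3] A local Lie group acts transitively on the quotient.
\item[\bf Claim 4] If $X$ is as in Theorem \ref{main} and $\delta$ is small, the classes are points.
\end{itemize}
Claim 1 is Lemma \ref{baire}, Claim 2 is made precise in Lemmas \ref{cells} and \ref{system}, Claim 3 is Proposition \ref{lie}, and Claim 4 is Lemma \ref{points}.

\subsection*{Motivations and generalizations}

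The topological hypotheses of Theorem \ref{main} cannot be dropped: solenoids are finite-dimensional, the infinite torus is locally connected, and both have invariant metrics. Our method shows that, locally, compact homogeneous spaces account for all such examples.

\begin{theorem}\label{product}
Let $X$ be any locally compact, locally homogeneous metric space, and let $o\in X$, $\epsilon>0$. There are a compact set $O\ni o$ of diameter at most $\epsilon$, whose isometry group is transitive, and a homeomorphism of $\mathbb R^n\times O$ onto an open neighborhood of $o$, for some $n\geq0$, which preserves distances on each slice $\{v\}\times O$.
\end{theorem}

A second motivation is the Bing--Borsuk problem, which asks whether finite-dimensional, locally compact, topologically homogeneous absolute neighborhood retracts are manifolds. Theorem \ref{main} immediately gives a metric counterpart, with no assumption on the dimension.

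\begin{cor}
A locally compact absolute neighborhood retract which has a compatible locally homogeneous metric is a manifold. No non-empty open subset of the Hilbert cube or of the Menger curve has such a metric.
\end{cor}

\subsection*{Organization of the paper}

Section \ref{defs} fixes the notation, and section \ref{groups} collects the results on topological groups that we quote. Lemma \ref{trap} and Theorems \ref{main} and \ref{product} are proved in section \ref{homo}. Section \ref{lengthsec} treats length spaces.

\section{Definitions and notation}\label{defs}

\subsection{Sets of isometries}

Subsets carry the restricted distance, isometries are surjective, and sets of maps carry the topology of uniform convergence. We write $\overline B_r(x)$ for the closed ball and $d_H$ for the Hausdorff distance. The set of isometries $B_r(x)\to B_r(y)$ sending $x$ to $y$ is denoted by $I_r(x,y)$.

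We will use the next observation without further comment. If $f:U\to V$ is an isometry, $N_r(A)\subset U$ and $N_r(f(A))\subset V$, then $f$ maps $N_r(A)$ onto $N_r(f(A))$. In particular a local isometry sending $x$ to $y$ restricts to an element of $I_r(x,y)$ for small $r$.

\begin{lemma}\label{ascoli}
Let $A$ be compact and let $f_i:N_r(A)\to N_r(f_i(A))$ be isometries, all these sets lying in a fixed compact set. Then a subsequence converges uniformly to an isometry $f:N_r(A)\to N_r(f(A))$.
\end{lemma}
\begin{proof}
By the Arzel\`a--Ascoli theorem a subsequence converges to a distance-preserving map $f:N_r(A)\to N_r(f(A))$. If $d(y,f(A))<s<r$, then $f_i^{-1}(y)\in N_s(A)$ for large $i$. A limit point of these preimages lies in $N_r(A)$ and is sent to $y$ by $f$.
\end{proof}

Thus, if $N_r(A)$ is relatively compact, its isometries preserving $A$ form a compact group.

\subsection{Length structures}

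A \emph{submetry} is a map $\pi$ with $\pi(B_r(x))=B_r(\pi(x))$ for all $x$ and $r$. In a \emph{length space} the distance between two points is the infimum of the lengths of the paths joining them. If each point has a neighborhood such that this holds for the pairs of points in it, we call the distance \emph{locally intrinsic}.

Let $\Delta$ be an analytic distribution on a real-analytic manifold, with a continuous field of norms. The \emph{Carnot--Carath\'eodory distance} $d_c(x,y)$ is the infimum of $\int\|c'\|$ over the absolutely continuous paths $c$ from $x$ to $y$ which are almost everywhere tangent to $\Delta$. By a \emph{sub-Finsler manifold} we mean a metric space which is a real-analytic manifold, and whose distance coincides locally with $d_c$ for some bracket generating normed distribution.

\section{Groups and local groups}\label{groups}

We use three standard facts, for which see \cite{MZ} or \cite{Ta}. By the Peter--Weyl theorem, each neighborhood of the identity in a compact group contains a compact normal subgroup with Lie quotient. By the Gleason--Yamabe theorem, every locally compact group has an open subgroup with the same property. Finally, if a closed normal subgroup of a locally compact group and the corresponding quotient are Lie groups, so is the group itself.

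We also use the \emph{chain condition}: a family of closed subgroups of a compact Lie group which is totally ordered by inclusion has a least element. It suffices to minimize first the dimension and then the number of components.

A \emph{local group} is a Hausdorff space $G$ with an element $1$, a continuous inversion defined near $1$, and a continuous product defined on an open subset of $G\times G$. The products $1\cdot g$, $g\cdot 1$, and $g\cdot g^{-1}$, $g^{-1}\cdot g$ when $g^{-1}$ exists, must be defined and have their usual values, and $(f\cdot g)\cdot h=f\cdot(g\cdot h)$ whenever both sides are defined. The role played in \cite{DS} by Cartan's theory of local groups is played here by the next theorem, which rests on Goldbring's work \cite{Go}.

\begin{theorem}[\cite{DG}]
Every locally compact local group is locally isomorphic to a topological group.
\end{theorem}

Together with the facts above, this gives:

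\begin{cor}\label{criterion}
Let $G$ be a locally compact local group. If all the compact subgroups contained in some neighborhood of $1$ are Lie groups, then $G$ is locally isomorphic to a Lie group.
\end{cor}

We need the global theory only for compact groups.

\begin{theorem}[{\cite[\S6.3]{MZ}, \cite[Theorem A]{HK}}]\label{compact}
Let a compact group $H$ act continuously, faithfully and transitively on a compact metric space $O$. If $O$ is locally contractible, or locally connected and finite-dimensional, then $H$ is a Lie group.
\end{theorem}

(In the second case the components of $O$ are manifolds by \cite{MZ}, so that the first case applies.) The last lemma of this section is also well known; compare the theorem of Madison and Mostert in \cite{HK}.

\begin{lemma}\label{section}
Let a compact metrizable group $H$ act continuously and freely on a compact metric space $E$, and suppose that $D=E/H$ is homeomorphic to a closed Euclidean ball. Then $E\to D$ has a continuous section.
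\end{lemma}
\begin{proof}
Choose closed normal subgroups $H=H_0\supset H_1\supset\cdots$ with Lie quotients and trivial intersection. The map $E/H_{j+1}\to E/H_j$ is the quotient by a free action of the compact Lie group $H_j/H_{j+1}$, hence a locally trivial bundle by Gleason's theorem \cite{Gl}. As $D$ is contractible, the identity $D\to E/H_0$ lifts successively to every $E/H_j$. The lifts define a map into $\varprojlim E/H_j=E$.
\end{proof}

\section{Locally homogeneous spaces}\label{homo}

Throughout this section $X$ is locally compact and locally homogeneous.

\subsection{Uniformity of the radius}

We begin with the category argument of \cite{DS}, with Lemma \ref{ascoli} in place of Montel's theorem.

\begin{lemma}\label{baire}
Let $o\in X$. For all sufficiently small $R>0$, the ball $\overline B_{2R}(o)$ is compact and $I_R(x,y)\neq\emptyset$ for all $x,y\in B_R(o)$.
\end{lemma}
\begin{proof}
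Choose $a>0$ with $\overline B_{2a}(o)$ compact. The sets
\[A_m=\{x\in B_a(o): I_{a/m}(o,x)\neq\emptyset\},\qquad m\geq1,\]
cover $B_a(o)$ by homogeneity and are closed in it by Lemma \ref{ascoli}. By Baire's theorem one of them has an interior point $o'$. The statement then holds at $o'$, and a local isometry sending $o'$ to $o$ transfers it to $o$.
\end{proof}

We will also need an invariant measure. Its construction is Haar's, in the metric form given by Banach \cite{Ba}.

\begin{lemma}\label{haar}
There is a Radon measure $\mu$ on $X$ which is positive on non-empty open sets and is preserved by all local isometries.
\end{lemma}
\begin{proof}
All functions in this proof are continuous, non-negative and compactly supported. For $t>0$ let $J_t(u)$ be the infimum of $\sum c_i$ over the finite families of numbers $c_i\geq0$ and sets $E_i$ of diameter at most $t$ such that $u\leq\sum c_i1_{E_i}$. The functional $J_t$ is monotone and sublinear, and $J_t(u)\geq\max u$. The value $J_t(u)$ does not change when $u$ is transported by a local isometry defined on its support.

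Let $v\neq0$. By homogeneity and a partition of unity, $u$ is a finite sum of functions each of which can be transported to a function bounded by a multiple of $v$. Hence $J_t(u)/J_t(v)$ is bounded independently of $t$. Fix $u_0\neq0$ and let $J(u)$ be the limit of $J_t(u)/J_t(u_0)$ along an ultrafilter converging to $t=0$. Then $J$ is finite, sublinear, invariant and positive on non-zero functions.

Given $u,v$ and $s>0$, choose $w$ equal to $1$ on their supports and put $F=u+v+sw$. The functions $u/F$ and $v/F$, extended by zero, are uniformly continuous and have sum at most $1$. For small $t$ their suprema on any set of diameter at most $t$ add up to at most $1+s$. Therefore
\[J_t(u)+J_t(v)\leq(1+s)J_t(F)\leq(1+s)\big(J_t(u+v)+sJ_t(w)\big).\]
It follows that $J$ is additive, and the Riesz theorem provides $\mu$.
\end{proof}

\subsection{Chains of small isometries}

\begin{proof}[Proof of Lemma \ref{trap}]
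Normalize $\mu$ so that $\mu(B_1(o))=1$. Put $a=\epsilon/7$ and $A=B_a(o)$, and choose $\delta>0$ with
\begin{equation}\label{delta}
5\delta<a^4\mu(A)^3.
\end{equation}
Let $Q$ be the set of $(\delta,1/2)$-moves whose core meets $B_\epsilon(o)$. It is closed under inversion, and the domain of each $g\in Q$ contains $B_\epsilon(o)$ and is contained in $B_1(o)$. For a bounded real function $u$ on $X$ put
\[\Lambda(u)=\sup\{|u(g(x))-u(x)| : g\in Q,\ x\in{\rm dom}\,g\}.\]
Consider the kernel $k(x,y)=\max\{0,3a-d(x,y)\}$ and the operator $Tu(x)=\int k(x,y)u(y)\,d\mu(y)$. We first show that
\begin{equation}\label{gain}
\Lambda(Tu)\leq\delta\Lambda(u)
\end{equation}
for every bounded Borel function $u$ vanishing outside $B_\epsilon(o)$. Let $g\in Q$ have domain $W$. Since $g$ preserves $W$, $d$ and $\mu$, for $x\in W$ we have
\[\psi(x):=Tu(g(x))-Tu(x)=\int_Wk(x,y)\big(u(g(y))-u(y)\big)\,d\mu(y).\]
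So $\psi$ is Lipschitz on $W$ with constant $\Lambda(u)$, and $|\psi(g^j(x))-\psi(x)|\leq\delta\Lambda(u)$ for all $j$. The sum $\sum_{j=0}^{m-1}\psi(g^j(x))$ telescopes, whence $m|\psi(x)|\leq2\sup|Tu|+m\delta\Lambda(u)$. Letting $m\to\infty$ proves (\ref{gain}).

Suppose that some chain starting at $o$ leaves $B_\epsilon(o)$. For $y\in X$ let $\ell(y)\in\{0,1,\ldots,\infty\}$ be the least number of elements of $Q$ whose composition sends some point of $A$ to $y$. Until its first exit the chain uses only elements of $Q$, so
\[n=\min\{\ell(y):y\notin B_\epsilon(o)\}\]
is a positive integer. Choose $x_0\in A$ and $x_n\notin B_\epsilon(o)$ such that a composition of $n$ elements of $Q$ sends $x_0$ to $x_n$. The function $\chi=\max\{0,1-\ell/n\}$ is Borel, because the sets $\{\ell\leq m\}$ are open. It equals $1$ on $A$, vanishes outside $B_\epsilon(o)$, and satisfies $\Lambda(\chi)\leq1/n$.

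The measure $\nu=\chi\mu$ has mass at most $1$, and $0\leq k\leq1$. Hence $Su=T(\chi u)$ is a self-adjoint operator on the real space $L^2(\nu)$, of Hilbert--Schmidt norm at most $1$. Let $\lambda_i$ be its non-zero eigenvalues, with orthonormal eigenfunctions $e_i$; thus $\sum\lambda_i^2\leq1$. The functions $\phi_i=T(\chi e_i)$ are defined on all of $X$ and satisfy $|\phi_i|\leq1$. Since $\phi_i=\lambda_ie_i$ almost everywhere for $\nu$, we have $\phi_i=\lambda_i^{-1}T(\chi\phi_i)$ everywhere. If $|\lambda_i|\geq\sqrt\delta$, then (\ref{gain}) gives
\[\Lambda(\phi_i)\leq\sqrt\delta\,\Lambda(\chi\phi_i)\leq\sqrt\delta\,\big(\Lambda(\phi_i)+1/n\big).\]
As $\sqrt\delta\leq1/2$, we get $\Lambda(\phi_i)\leq2\sqrt\delta/n$, and consequently
\begin{equation}\label{eigen}
|\phi_i(x_0)-\phi_i(x_n)|\leq2\sqrt\delta\qquad\text{if }|\lambda_i|\geq\sqrt\delta.
\end{equation}

Now let $v=k(x_0,\cdot)-k(x_n,\cdot)$. Then $\|v\|\leq1$ and $\langle v,e_i\rangle=\phi_i(x_0)-\phi_i(x_n)$. Using (\ref{eigen}) for the large eigenvalues and Bessel's inequality for the others,
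\[\|Sv\|^2=\sum\lambda_i^2\langle v,e_i\rangle^2\leq4\delta+\delta.\]
On the other hand, let $z\in A$. Since $d(z,x_n)\geq6a$, the product $k(z,\cdot)k(x_n,\cdot)$ vanishes identically, while $k(z,\cdot)k(x_0,\cdot)\geq a^2$ on $A$. So $Sv\geq a^2\mu(A)$ on $A$, and $\|Sv\|^2\geq a^4\mu(A)^3$. This contradicts (\ref{delta}).
\end{proof}

\subsection{The space of cells}

Fix $o\in X$. By Lemma \ref{baire}, after multiplying $d$ by a large constant we may assume that
\begin{equation}\label{norm}
\overline B_{40}(o)\text{ is compact, and } I_{20}(x,y)\neq\emptyset\text{ for all }x,y\in B_{20}(o).
\end{equation}
This remains true if $d$ is multiplied by a further constant $\lambda\geq1$. Fix $0<\epsilon\leq1/10$ and $0<\delta\leq\delta(\epsilon)$. For $x\in B_{20}(o)$ and $1/2\leq r<1$, let $O_x^r$ be the closure of the set of endpoints of the $(\delta,r)$-chains starting at $x$. These sets decrease as $r$ increases. The \emph{cell} of $x$ is
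\[O_x=O_x(\delta)=\bigcap_{1/2\leq r<1}O_x^r.\]

\begin{lemma}\label{cells}
The sets $O^r_x$ have the following properties.
\begin{itemize}
\item[(a)] $O_x^r\subset\overline B_\epsilon(x)$, and $f(O_x^r)=O_y^r$ for all $x,y\in B_{20}(o)$ and $f\in I_2(x,y)$.
\item[(b)] The map $x\mapsto O_x^r$ is continuous for $d_H$. If $x\in B_{19}(o)$ and $y\in O_x^r$, then $O_y^r=O_x^r$.
\item[(c)] Let $A\subset B_{10}(o)$ be compact and let $M$ be the group of isometries of $N_3(A)$ preserving $A$. There is a closed normal subgroup $M'$ such that $M/M'$ is a Lie group and $M'z\subset O_z^r$ for all $z\in N_2(A)$ and all $r$.
\item[(d)] There is $\rho<1$ such that $O_x^r=O_x$ for all $x$ and all $r\in[\rho,1)$. In particular (a), (b) and (c) hold for the cells.
\item[(e)] There is $\eta>0$ such that $d_H(O_x,O_z)\leq d(x,z)$ whenever $x,z\in B_{10}(o)$ and $d(x,z)<\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
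(a) A move whose core meets $B_\epsilon(x)$ has its domain in $B_2(x)$. So conjugation by $f$ is a bijection between these moves and those whose core meets $B_\epsilon(y)$. It matches the chains from $x$ with the chains from $y$, up to and including their first exit from the ball of radius $\epsilon$. By Lemma \ref{trap} no exit occurs for the starting point $o$, hence by (\ref{norm}) for no starting point in $B_{20}(o)$. Both assertions follow.

(b) Let $x_i\to x$ and $f_i\in I_2(o,x_i)$. Every subsequence of $\{f_i\}$ has a further subsequence converging to some $f\in I_2(o,x)$, and along it $O_{x_i}^r=f_i(O_o^r)\to f(O_o^r)=O_x^r$. This proves continuity. The equality $O_y^r=O_x^r$ is clear when $y$ is the endpoint of a chain from $x$, and extends to the closure by continuity.

(c) By the Peter--Weyl theorem we can choose $M'$ with Lie quotient so that its elements displace each point by at most $\delta$. For $z\in N_2(A)$ the orbit $Z=M'z$ is compact, has diameter at most $\delta$, and $N_1(Z)\subset N_3(A)$. Thus every element of $M'$ restricts to a $(\delta,r)$-move with core $Z$.

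(d) Apply (c) to $A=O_o^{1/2}$. If $y\in A$, any element of $I_{20}(o,y)$ preserves $A$ by (a) and (b), so $M$ is transitive on $A$. Also $m(O_o^r)=O^r_{m(o)}$ for $m\in M$. The stabilizer of $O_o^r$ is therefore
\[M_r=\{m\in M: m(o)\in O_o^r\},\]
and $M_ro=O_o^r$. The closed subgroups $M_r$ decrease with $r$ and contain $M'$. By the chain condition in $M/M'$ they are constant on some interval $[\rho,1)$. This proves (d) for $x=o$, and (a) gives the general case.

(e) Let $\eta=(1-\rho)/2$. Take a $(\delta,\rho+\eta)$-chain $x=x_0,\ldots,x_m$ with moves $g_i$. Set $z_0=z$ and $z_{i+1}=g_i(z_i)$; these points are defined because $d(x_i,z_i)=d(x,z)<\eta$. The closure $Z_i'$ of the $g_i$-orbit of $z_i$ lies within distance $d(x,z)$ of the core of $g_i$. Hence $g_i$ restricts to a $(\delta,\rho)$-move with core $Z_i'$, and $z_m\in O_z^\rho=O_z$. The endpoints $x_m$ are dense in $O_x^{\rho+\eta}=O_x$, so every point of $O_x$ is within distance $d(x,z)$ of $O_z$. The same holds with $x$ and $z$ exchanged.
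\end{proof}

We give the set
\[Y=\{O_x:x\in\overline B_{10}(o)\}\]
the distance $d_H$ and the base point $O=O_o$. It is a compact metric space. The next definition lists the properties of $Y$ which produce a local group.

Let $Y$ be any compact metric space, $p\in Y$ and $B=B_1(p)$. A \emph{Lie system} on $(Y,p)$ is a family of non-empty sets $\mathcal G_r(x,y)\subset I_r(x,y)$, for $x,y\in B$ and $2\leq r\leq3$, such that:
\begin{itemize}
\item[(G1)] for each $r$, the family is closed under composition and inversion;
\item[(G2)] if $F\in\mathcal G_r(x,y)$, $2\leq s\leq r-d(x,z)$ and $z,F(z)\in B$, then $F$ restricts to an element of $\mathcal G_s(z,F(z))$;
\item[(G3)] if $F_i\in\mathcal G_r(p,x_i)$ and $x_i\to x\in B$, a subsequence converges to an element of $\mathcal G_r(p,x)$;
\item[(G4)] for each compact $Z$ with $p\in Z\subset B_{1/4}(p)$, there is a compact Lie group of isometries of $N_1(Z)$, preserving $Z$, which contains the restriction of every $F\in\bigcup_x\mathcal G_2(p,x)$ with $F(Z)=Z$.
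\end{itemize}

\begin{lemma}\label{system}
For cells $C,C'\in B_1(O)\subset Y$, every isometry $f:N_{r+2}(C)\to N_{r+2}(C')$ between subsets of $X$ with $f(C)=C'$ induces an element of $I_r(C,C')$. The sets $\mathcal G_r(C,C')$ of these induced maps form a Lie system on $(Y,O)$.
\end{lemma}
\begin{proof}
Let $O_z\in Y$ with $d_H(O_z,C)<r$. Then $z\in N_r(C)$ and $f(z)\in N_r(C')$, so both points lie in $B_5(o)$ and $f$ restricts to an element of $I_2(z,f(z))$. By Lemma \ref{cells}(a), $f(O_z)=O_{f(z)}\in Y$. The induced map preserves $d_H$, and its inverse is induced by $f^{-1}$.

The set $\mathcal G_r(O_x,O_y)$ is non-empty, since we may restrict an element of $I_{20}(x,y)$. Property (G1) is clear. Property (G2) holds because $N_{s+2}(C'')\subset N_{r+2}(C)$ when $s+d_H(C,C'')\leq r$, and (G3) follows from Lemma \ref{ascoli}.

For (G4), let $A\subset X$ be the union of the cells belonging to $Z$. It is compact; take $M$ and $M'$ as in Lemma \ref{cells}(c). If $m\in M$ and $z\in N_1(A)$, then $m$ restricts to an element of $I_2(z,m(z))$, so $m(O_z)=O_{m(z)}$. Hence $M$ preserves $Z$ and acts continuously by isometries on $N_1(Z)\subset Y$. The subgroup $M'$ acts trivially, so the image of $M$ is a compact Lie group. Finally, suppose that $f:N_4(O)\to N_4(C')$ induces a map preserving $Z$. Then $C'\in Z$, $f(A)=A$ and $N_3(A)\subset N_4(O)\cap N_4(C')$. Thus $f$ restricts to an element of $M$.
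\end{proof}

\subsection{Construction of a local Lie group}

\begin{prop}\label{lie}
Let $\mathcal G$ be a Lie system on $(Y,p)$. There is a set $G\subset\bigcup_{x\in B}I_1(p,x)$, containing the restrictions of all the elements of $\bigcup_{x\in B}\mathcal G_3(p,x)$, with the following properties.
\begin{itemize}
\item[(a)] A neighborhood of the identity in $G$ is a local Lie group, whose product $f\cdot g$ agrees with $f\circ g$ on a fixed ball $B'$ about $p$. Each element of $G$ is determined by its restriction to $B'$.
\item[(b)] For a subspace $\mathfrak m$ of the Lie algebra $\mathfrak g$, the map $\xi\mapsto\exp(\xi)(p)$ is a homeomorphism between neighborhoods of $0\in\mathfrak m$ and $p\in Y$. In this chart the action of $G$ is analytic near $(Id,p)$.
\item[(c)] $K=\{g\in G:g(p)=p\}$ acts in this chart, near $p$, as a compact group of linear maps.
\end{itemize}
\end{prop}
\begin{proof}
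By (G1)--(G3), the restrictions to $B$ of the groups $\mathcal G_r(p,p)$ are compact groups which decrease as $r$ increases. By (G4) with $Z=\{p\}$ they lie in one compact Lie group. So they are all equal to the same Lie group $K$ when $r<3$ is close to $3$. The kernels of the actions of $K$ on the balls $B_t(p)$, $t<1$, decrease with $t$ and have trivial intersection, so one of them is trivial. We can thus fix $0<\tau<1/8$ such that
\[\mathcal G_r(p,p)|_B=K\ \text{ for }3-2\tau\leq r<3,\qquad K\text{ is faithful on }B'=B_{1-2\tau}(p).\]
Put $P_r=\bigcup_{x\in B}\mathcal G_r(p,x)$ and $G=P_{3-\tau}|_B$. For $g\in G$ we write $|g|=d(p,g(p))$, and we denote by $\tilde g$ any extension of $g$ in $P_{3-\tau}$. The choice of $\tau$ has two consequences.

First, $P_{3-2\tau}|_B=G$. Indeed, given $f\in P_{3-2\tau}$, take $f'\in P_{3-\tau}$ with $f'(p)=f(p)$. Then $f'^{-1}f\in\mathcal G_{3-2\tau}(p,p)$ agrees on $B$ with some $k\in\mathcal G_{3-\tau}(p,p)$, and $f=f'k$ on $B$.

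Second, if $f,g\in G$ agree on $B'$, then $f^{-1}g\in K$ is trivial on $B'$, so $f=g$. By (G3) the set $\{g\in G:|g|\leq2\tau\}$ is compact, so on this set restriction to $B'$ is a topological embedding.

Let $G'=\{g\in G:|g|<\tau\}$, a locally compact space. If $f,g\in G'$, then by (G1) and (G2) the maps $\tilde f\tilde g$ and $\tilde g^{-1}$ restrict to elements of $P_{3-2\tau}$. By the first consequence we can define elements of $G$ by
\[f\cdot g=(\tilde f\tilde g)|_B,\qquad g^{-1}=\tilde g^{-1}|_B.\]
On $B'$ they are the ordinary composition and inverse of $f$ and $g$. By the second consequence they are independent of the extensions and depend continuously on $f$ and $g$. We regard $f\cdot g$ as defined in $G'$ when $|f\cdot g|<\tau$. When $(f\cdot g)\cdot h$ and $f\cdot(g\cdot h)$ are defined, both equal $\tilde f\tilde gh$ on $B'$, so they coincide. The other axioms are checked in the same way. Hence $G'$ is a locally compact local group.

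Let $\Gamma\subset G'$ be a compact subgroup and $Z=\Gamma p$. Each $\gamma\in\Gamma$ preserves $Z$, so $\tilde\gamma$ restricts to an element of the compact Lie group $L$ given by (G4). The set $W=N_{1-2\tau}(Z)$ is invariant under $L$, and $B'\subset W\subset B$. Therefore $\gamma\mapsto\gamma|_W$ is a continuous injective homomorphism of $\Gamma$ into the compact Lie group $L|_W$. So $\Gamma$ is a Lie group, and Corollary \ref{criterion} gives (a).

The map $g\mapsto g(p)$ sends neighborhoods of $Id$ to neighborhoods of $p$. Indeed, let $x_i\to p$ and choose $g_i\in G$ with $g_i(p)=x_i$. Along a subsequence $g_i\to k\in K$, and then $g_i\cdot k^{-1}$ tends to $Id$ and sends $p$ to $x_i$.

The compact Lie group $K\subset G'$ acts continuously on $G'$ by conjugation, hence linearly and continuously on $\mathfrak g$, preserving its own Lie algebra $\mathfrak k$. Let $\mathfrak m$ be an invariant complement of $\mathfrak k$. Near the identity, $(\xi,k)\mapsto\exp(\xi)\cdot k$ is an analytic diffeomorphism from $\mathfrak m\times K$ to $G$, and $g(p)=h(p)$ if and only if $g^{-1}\cdot h\in K$. With the previous paragraph this gives (b). Finally $k(\exp(\xi)(p))=\exp({\rm Ad}_k\xi)(p)$, which is (c).
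\end{proof}

\subsection{Local structure and analyticity}

\begin{proof}[Proof of Theorem \ref{product}]
We may assume (\ref{norm}) and $\epsilon\leq1/10$. By Lemma \ref{cells}, the cell $O$ equals $O_y\subset\overline B_\epsilon(y)$ for each $y\in O$, so its diameter is at most $\epsilon$. The elements of $I_{20}(o,y)$, $y\in O$, preserve $O$, so its isometry group $H$ is transitive.

By Lemma \ref{system} and Proposition \ref{lie}, the point $O$ has a neighborhood $D$ in $Y$ which is a closed ball in a chart. Let $E$ be the set of all isometries of $O$ onto cells belonging to $D$. It is compact, and $e\mapsto e(O)$ maps it continuously onto $D$. The group $H$ acts freely on $E$ by composition on the right, and $E/H=D$. Let $\sigma:D\to E$ be a section, as in Lemma \ref{section}. Since distinct cells are disjoint, the continuous map
\[D\times O\to X,\qquad(C,z)\mapsto\sigma(C)(z),\]
is injective, hence an embedding. It is isometric on slices. It maps ${\rm int}\,D\times O$ onto the set $\{x\in B_{10}(o):O_x\in{\rm int}\,D\}$, which is an open neighborhood of $o$.
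\end{proof}

\begin{lemma}\label{points}
If $X$ satisfies the hypotheses of Theorem \ref{main} and (\ref{norm}), then for small $\delta$ every cell is a point.
\end{lemma}
\begin{proof}
Fix one admissible value $\delta_0$ and let $O=O_o(\delta_0)$. An open subset of $X$ is homeomorphic to $\mathbb R^n\times O$, so $O$ is locally contractible, or locally connected and finite-dimensional. For $\delta\leq\delta_0$ and $z\in O$ we have $O_z(\delta)\subset O$. Let $H$ be the group of isometries $h$ of $O$ such that $h(O_z(\delta))=O_{h(z)}(\delta)$ for all such $z$ and $\delta$. It is compact by Lemma \ref{cells}(b) and transitive by Lemma \ref{cells}(a). By Theorem \ref{compact} it is a Lie group.

The stabilizer of $O_o(\delta)$ is the closed subgroup $H_\delta=\{h\in H:h(o)\in O_o(\delta)\}$, and $H_\delta o=O_o(\delta)$. These subgroups shrink as $\delta$ decreases, so $O_o(\delta)$ is independent of $\delta$ for small $\delta$. Its diameter tends to $0$ by Lemma \ref{trap}. Hence it is $\{o\}$, and all the other cells are isometric to it.
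\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (\ref{norm}) and choose $\delta$ as in Lemma \ref{points}. Then $Y=\overline B_{10}(o)$, and $\mathcal G_3(o,x)$ consists of the restrictions of the elements of $I_5(o,x)$. Proposition \ref{lie} gives a local Lie group $G$ and a chart of $X$ at $o$. It remains to deal with local isometries whose domain is small.

For $\lambda\geq5$ apply the same construction to the distance $\lambda d$. We obtain a second chart and a local Lie group $G_\lambda$ which contains the restrictions of the elements of $I_{5/\lambda}(o,x)$, for $x$ near $o$; radii are still measured with $d$. Since $5/\lambda\leq1$, restriction is a continuous local homomorphism $G\to G_\lambda$, and is therefore analytic. It follows that the transition from the first chart to the second is analytic near $o$. It is equivariant under the locally transitive action of $G$, so it has constant rank. Being a homeomorphism, it is an analytic diffeomorphism near $o$.

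By Proposition \ref{lie}(c) for $G_\lambda$, the elements of $I_{5/\lambda}(o,o)$ are thus analytic near $o$ in the first chart. Their differentials at $o$ form a relatively compact group $L_\lambda$, which grows with $\lambda$. The spaces of $L_\lambda$-invariant quadratic forms decrease, so they are eventually constant, and each contains a positive definite form. A local isometry fixing $o$ restricts to an element of some $I_{5/\lambda}(o,o)$. We conclude that all the local isometries fixing $o$ are analytic near $o$, and that their differentials preserve one scalar product on $T_oX$.

Let $V$ be a small open neighborhood of $o$. Each $x\in V$ is $g_x(o)$, where $g_x=\exp(\xi)$ depends analytically on $x$ and is an analytic diffeomorphism near $o$. If a local isometry $h$ sends $x\in V$ to $y\in V$, then $g_y^{-1}hg_x$ fixes $o$. Hence $h$ is analytic near $x$. Moreover $h$ preserves at $x$ the analytic Riemannian metric on $V$ obtained by transporting the scalar product with the maps $g_x$. By homogeneity, the local isometries from open subsets of $X$ into $V$ form an atlas of $X$. We have just seen that its transition maps are analytic and preserve the Riemannian metric, and the same holds for any local isometry read in these charts.
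\end{proof}

\section{Length spaces}\label{lengthsec}

Now that a local Lie group is available, the distance can be analyzed by Berestovskii's method \cite{B1}. We give the argument in the local form that we need.

\begin{prop}\label{finsler}
Let $X$ be as in Theorem \ref{main}. There is an analytic distribution $\Delta$ with a continuous norm, both invariant under local isometries, such that $d_c(x,y)$ is the infimum of the $d$-lengths of the paths from $x$ to $y$. If $d$ is locally intrinsic, then $\Delta$ is bracket generating.
\end{prop}
\begin{proof}
For $v\in T_xX$ let $\|v\|\in[0,\infty]$ be the infimum of $\liminf d(x,x_i)/t_i$ over the sequences $t_i\downarrow0$, $x_i\to x$ such that $(x_i-x)/t_i\to v$ in a chart. By Theorem \ref{main} this function is invariant under local isometries. Let $G$ be the local Lie group at $o$ used in its proof. For $\xi\in\mathfrak g$ let $\xi_o\in T_oX$ be the initial velocity of $\exp(t\xi)(o)$. We claim that
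\begin{equation}\label{flow}
d(o,\exp(t\xi)(o))\leq t\|\xi_o\|
\end{equation}
whenever $t>0$ and $t\xi$ lies in a fixed small open ball of $\mathfrak g$. Take $t_i,x_i$ as in the definition of $\|\xi_o\|$. Since $\zeta\mapsto\exp(\zeta)(o)$ is a submersion at $0$, we can write $x_i=\exp(t_i\xi_i)(o)$ with $\xi_i\to\xi$. With $m_i=\lfloor t/t_i\rfloor$, the triangle inequality gives $d(o,\exp(m_it_i\xi_i)(o))\leq m_id(o,x_i)$, and (\ref{flow}) follows in the limit.

Consequently $\|\xi_o\|=\lim_{t\downarrow0}d(o,\exp(t\xi)(o))/t$. So $\|\cdot\|$ is symmetric and positively homogeneous, and by (\ref{flow}) it is positive on non-zero vectors. The curve $\exp(t\xi)\exp(t\zeta)(o)$ shows that $\|\xi_o+\zeta_o\|\leq\|\xi_o\|+\|\zeta_o\|$. Thus $\Delta_x=\{v\in T_xX:\|v\|<\infty\}$ is a normed vector space. By invariance under $G$ and homogeneity, $\Delta$ is analytic and the norm is continuous.

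Let $c$ be an absolutely continuous path tangent to $\Delta$. We show that the distance between its endpoints, and hence its $d$-length, is at most $\int\|c'\|$. After subdividing and applying local isometries we may suppose that $c(t)=g(t)(o)$, where $g$ is a short absolutely continuous path in $G$ starting at $Id$. Then $u=g^{-1}g'$ takes values in the subspace $\{\xi:\xi_o\in\Delta_o\}$, and $\|u_o\|=\|c'\|$. If $u$ is a step function, the bound follows from (\ref{flow}) and the triangle inequality. In general we approximate $u$ in $L^1$ by step functions with values in this subspace; the corresponding solutions of $g'=gu$ converge uniformly.

For the opposite inequality, fix a norm $|\cdot|$ on $\mathfrak m$ and a small $b>0$. There is $\beta>0$ such that $d(o,\exp(\xi)(o))\geq\beta$ for $\xi\in\mathfrak m$ with $b/2\leq|\xi|\leq b$. Given $0<|\xi|\leq b$, choose an integer $m$ with $b/2\leq m|\xi|\leq b$. Then
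\[d(o,\exp(\xi)(o))\geq\beta/m\geq\beta|\xi|/b.\]
So near $o$ the Riemannian distance from $o$ is at most a constant times $d(o,\cdot)$. By homogeneity this holds at every point with the same constant. A path $c$ parametrized by $d$-arclength is therefore Lipschitz for the Riemannian metric. Where it is differentiable, $\|c'\|\leq1$ by definition. So $c$ is tangent to $\Delta$, and $\int\|c'\|$ is at most its $d$-length.

Finally, the iterated brackets of sections of $\Delta$ span an invariant involutive distribution, which has constant rank by homogeneity. Paths tangent to $\Delta$ stay in its leaves. If $d$ is locally intrinsic, nearby points are joined by such paths, so the leaves are open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Length spaces are locally connected, so (i) follows from Theorem \ref{main} and Proposition \ref{finsler}.

For (ii), assume (\ref{norm}). Choose $\epsilon_j\leq1/10$ tending to $0$ and a decreasing sequence $\delta_j\leq\delta(\epsilon_j)$. Put $\pi_j(x)=O_x(\delta_j)$ and
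\[U=\{x\in B_{10}(o):d_H(\pi_1(x),\pi_1(o))<1/2\}.\]
This is an open subset of $B_1(o)$. It is a union of $\delta_j$-cells for every $j$, because these partitions refine one another. Let $Y_j=\pi_j(U)$, with the distance $d_j=d_H$. The map $\pi_j:U\to Y_j$ is proper, since the union of a compact family of compact sets is compact.

Almost shortest paths between points of $U$ stay in $B_2(o)$. Subdividing them and using Lemma \ref{cells}(e), we see that $\pi_j$ is $1$-Lipschitz on $U$. The bound $d_j(\pi_j(x),\pi_j(y))\geq d(x,y)-\epsilon_j$ follows from Lemma \ref{cells}(a). By the definition of $d_H$, every cell $C$ contains a point $z$ with $d(x,z)\leq d_H(\pi_j(x),C)$. This shows that $Y_j$ is open in the space of $\delta_j$-cells and that $\pi_j$ is a submetry. Projecting almost shortest paths from $x$ to $z$, which stay in $U$ when both cells are close to a given element of $Y_j$, we also see that $d_j$ is locally intrinsic.

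The set $Y_j$ lies in the unit ball about $\pi_j(o)$. If $r\leq1$ and $B_r(x),B_r(y)\subset U$, then Lemma \ref{system} provides an element of $I_r(\pi_j(x),\pi_j(y))$ in $Y_j$, for every $j$. So $Y_j$ is locally homogeneous, and by Proposition \ref{lie} it is a topological manifold. By Theorem \ref{main} and Proposition \ref{finsler} it is a sub-Finsler manifold.

The natural map $Y_{j+1}\to Y_j$ is a proper submetry because $\pi_j$ and $\pi_{j+1}$ are. A point of the inverse limit is a nested sequence of compact cells whose diameters tend to $0$, and so corresponds to exactly one point of $U$. The distance estimates show that this bijection is an isometry for the limit distance $\sup_jd_j$.
\end{proof}

\begin{remark}
The description in (ii) is a characterization: a locally compact space $U$ with the properties listed there is locally homogeneous. Indeed, given $x,y\in U$, decrease $r$ so that the closed balls of radius $r$ about them are compact. The isometries $B_r(\pi_j(x))\to B_r(\pi_j(y))$ and their inverses lift to maps between $B_r(x)$ and $B_r(y)$ which match the centers, distort distances by at most $\epsilon_j$, and are mutually inverse up to $\epsilon_j$. Their pointwise limits along a free ultrafilter are an element of $I_r(x,y)$ and its inverse.
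\end{remark}

\end{document}
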